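\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that Red wins the strong perfect matching game on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the strong perfect matching game on a graph $G$, Red and Blue alternately claim edges of $G$, with Red starting, and whoever first owns a perfect matching wins. Ferber and Pfister proved that, for constant $p$, Red w.h.p.\ has a winning strategy on the random graph $G(n,p)$.

We give a short proof of their theorem. It needs no partition into large cliques and no earlier result on positional games, and it works for all $p\ge n^{-1/25}$.
\end{abstract}

\section{Introduction}

A \emph{strong game} is given by a finite set $X$, the \emph{board}, and a family $\mathcal H\subseteq 2^X$ of \emph{winning sets}. Two players, \emph{Red} and \emph{Blue}, alternately claim one unclaimed element of $X$, and Red moves first. The player who first owns a whole winning set wins, and if nobody does, the game is drawn. In the \emph{perfect matching game} on an $n$-vertex graph $G$, the board is $E(G)$ and the winning sets are the matchings with $\lfloor n/2\rfloor$ edges. As usual in this area, we call these matchings perfect also when $n$ is odd.

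Strategy stealing shows that Red can avoid losing a strong game, but it does not exclude a draw. Much more is known about \emph{weak}, or \emph{Maker--Breaker}, games, in which Maker has to occupy a winning set but need not be the first to do so. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS} showed that Maker can build a perfect matching of $K_n$ within $n/2+1$ moves. Ferber and Hefetz \cite{FH} used this to prove that Red wins the strong game on $K_n$ for large $n$. On the binomial random graph $G(n,p)$, Clemens, Ferber, Krivelevich and Liebenau \cite{CFKL} showed that Maker typically needs only $n/2+o(n)$ moves, even for $p=\mathrm{polylog}(n)/n$.

In a strong game, however, one lost move may decide the outcome. Ferber and Pfister \cite{FP} proved that Red nevertheless wins on a typical $G(n,p)$ for every constant $0<p\le1$. Theirs is, to our knowledge, the only proof so far. It splits the graph into cyclically arranged cliques of order $\Theta(\ln^{1/3}n)$, adapts the strategies of \cite{HKSS,FH} to these cliques, and coordinates three substrategies according to where Blue plays. We give a simpler proof, which covers a wider range of $p$ at no extra cost.

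\begin{theorem}\label{thm:main}
Let $n^{-1/25}\le p\le 1$; in particular, $p$ may be any constant in $(0,1]$. Then w.h.p.\ Red has a winning strategy in the strong perfect matching game on $G\sim G(n,p)$.
\end{theorem}

Several ideas in the proof come from \cite{FH,FP}: comparing the players' wasted moves, saving a ``trap vertex'' for the end, changing to a Maker strategy once Blue has fallen behind, and the three-move sequence in Stage~II below. From \cite{FP} we also take the use of an auxiliary Hamilton cycle to order parts so that each can borrow from the next.

The simplification is that our parts have just two vertices and Red never defends them. She makes one pass through the graph and postpones every edge that Blue blocks. Each postponed edge comes with its own star in Blue's graph, and this star pays exactly for the repair.

\subsection{Notation and terminology}

Throughout, $G=(V,E)$ has $n$ vertices, $n$ is sufficiently large, and
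\[
m=\lfloor n/2\rfloor,\qquad \ell=m-1,\qquad s=\lceil n^{2/3}\rceil .
\]
An event holds \emph{w.h.p.}\ if its probability tends to $1$ as $n\to\infty$. We write $N(x,y)$ for the set of common neighbours of $x$ and $y$ in $G$. An edge of $G$ is \emph{free} if neither player has claimed it. We let play continue even if Blue completes a perfect matching, and we check at the very end that Red finishes first.

Let $B$ be Blue's current graph, with $e(B)$ edges, maximum degree $\Delta(B)$ and matching number $\nu(B)$. Blue's \emph{waste} is $w(B)=e(B)-\nu(B)$. Each of his moves increases it by $0$ or $1$. A matching contains at most one edge of any star, so
\begin{equation}\label{eq:stars}
w(B)\ge\sum_i\bigl(e(S_i)-1\bigr)\qquad\text{for any edge-disjoint stars $S_i$ in $B$.}
\end{equation}
In particular, $\Delta(B)\le w(B)+1$.

\section{Preliminaries and tools}

We use three classical results and nothing else.
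\begin{itemize}
\item (Chernoff; see \cite{JLR}.) A binomial random variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
\item (P\'osa \cite{Posa}.) There is a constant $C$ such that, if $q\ge C\ln k/k$, then $G(k,q)$ is Hamiltonian with probability tending to $1$ as $k\to\infty$.
\item (K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.) A $K_{3,3}$-free bipartite graph with $s$ vertices on each side has $O(s^{5/3})$ edges.
\end{itemize}

\subsection{Partitioning $G\sim G(n,p)$ into pairs}

A \emph{ring} in $G$ is a cyclic sequence $P_1,\dots,P_\ell=P_0$ of $\ell$ disjoint pairs of vertices such that, for every $i$, all four edges between $P_{i-1}$ and $P_i$ lie in $G$. The ring is \emph{good} if, for any two vertices $x,y\in V$, at least $100s$ indices $1\le i\le\ell$ satisfy $P_{i-1}\cup P_i\subseteq N(x,y)$.

\begin{lemma}\label{lem:random}
Let $n^{-1/25}\le p\le1$. Then w.h.p.\ $G\sim G(n,p)$ has the following properties.
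\begin{description}
\item[$(i)$] There is an edge $ab$ such that every vertex of $V\setminus\{a,b\}$ lies in a good ring that avoids $a$ and $b$. In particular, all degrees are at least $100s$.
\item[$(ii)$] After any set of at most $4n$ edges is deleted, there is still a copy of $K_{3,3}$ between any two disjoint sets of $s$ vertices.
\end{description}
\end{lemma}

\begin{proof}
$(i)$ We may assume that $G\supseteq G_1\cup G_2$, where $G_1,G_2\sim G(n,p/2)$ are independent. Expose the edges of $G_1$ at a fixed vertex $a$. W.h.p.\ there is one, say $ab$. The set $V\setminus\{a,b\}$ is the union of two sets of size $2\ell$, which coincide if $n$ is even. It suffices to show that each of them w.h.p.\ spans a good ring.

Split such a set into $\ell$ pairs, and call two pairs adjacent if all four edges between them lie in $G_1$. This auxiliary graph is distributed as $G(\ell,(p/2)^4)$, so w.h.p.\ it has a Hamilton cycle. This gives a ring $P_1,\dots,P_\ell$.

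Now expose $G_2$, and fix $x,y\in V$. The sets $P_{i-1}\cup P_i$ with $i=2,4,\dots,2\lfloor\ell/2\rfloor$ are disjoint, and at least $n/5$ of them avoid $x$ and $y$. Each of these is completely joined to $\{x,y\}$ in $G_2$ with probability $(p/2)^8$, independently of the others. Since $(p/2)^8n/5=\Omega(n^{17/25})$ exceeds $200s$, Chernoff's bound and a union bound show that the ring is good with probability at least $1-n^2e^{-25s}$.

$(ii)$ With probability at least $1-4^ne^{-ps^2/8}=1-o(1)$, any two disjoint sets of size $s$ are joined by at least $ps^2/2$ edges. Since $ps^2/2-4n=\omega(s^{5/3})$, the K\H{o}v\'ari--S\'os--Tur\'an theorem applies.
\end{proof}

\subsection{The weak perfect matching game on $G$}

Red will use the next lemma if Blue wastes many moves. It is an elementary analogue, for dense boards, of the result of \cite{CFKL} mentioned above, and it may be applied in the middle of a game.

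\begin{lemma}\label{lem:weak}
Let $G$ satisfy $(i)$ and $(ii)$. Suppose that Red is to move, her graph is a matching, and $\Delta(B)\le7s$. Then she can complete a perfect matching within $m+6s$ moves, counted from the start of the game.
\end{lemma}

\begin{proof}
Red keeps a matching $M$ of her own edges, initially her whole graph, and plays in \emph{phases}. Let $d(v)$ be the number of edges at $v$ claimed by either player. In each phase Red selects a vertex $x$ not covered by $M$ with $d(x)$ as large as possible. If a free edge joins $x$ to another uncovered vertex, she claims it and adds it to $M$. Otherwise she plays a \emph{long} phase of four moves, described below. In both cases $x$ becomes covered and all covered vertices stay covered. So between phases Red has made at most $4|M|\le2n$ moves, and at most $4n$ edges are claimed.

At the start of a phase, every uncovered vertex $v$ has $d(v)\le15s$. Indeed, initially $d(v)\le7s$, and at most $8$ edges are claimed per phase. So if $d(v)>15s$, then at least $s$ phases have been played, and $d(v)>7s$ held at the start of each of the last $s$. The $s$ distinct vertices selected in those phases then also have $d>7s$. This requires more than $7s^2/2>4n$ claimed edges, a contradiction.

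We now describe a long phase. Let $y\ne x$ be another uncovered vertex. Split $V\setminus\{x,y\}$ into pairs, leaving out one vertex if $n$ is odd, so that every edge of $M$ is a pair. Write $\bar v$ for the partner of $v$. Each of $x$ and $y$ lies in at least $85s$ free edges. Hence we can greedily choose $s$ vertices joined to $x$ by free edges and $s$ vertices joined to $y$ by free edges, from $2s$ different pairs. Applying $(ii)$ to their partners, we find $u_1,u_2,u_3,v_1,v_2,v_3$ in six different pairs such that all the edges
\[
xu_i,\qquad \bar u_i\bar v_j,\qquad yv_j\qquad(1\le i,j\le3)
\]
are free. Red first claims two of the three edges $xu_i$, say $xu_1$ and $xu_2$. Blue's two replies miss one of the three disjoint sets $\{yv_j,\bar u_1\bar v_j,\bar u_2\bar v_j\}$. For this $j$, Red claims $yv_j$ and then one of the other two edges, $\bar u_i\bar v_j$. She adds $xu_i$, $\bar u_i\bar v_j$ and $yv_j$ to $M$, and removes $u_i\bar u_i$ and $v_j\bar v_j$ if they belong to $M$.

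When $M$ has become perfect, no free edge joins two vertices selected in long phases: Red could have claimed such an edge when she selected the first of them. By $(ii)$ there were therefore fewer than $2s$ long phases, and Red has made at most $m+3\cdot2s$ moves.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Red walks once around a good ring, matching the leftover vertex of each pair into the next pair. She has two options at each step, so Blue can block a step only by owning a star with two edges. The last step has just one option, but Red arranges for it to end at a vertex of Blue's first edge, so a block there also gives such a star. Afterwards she repairs each blocked step in two moves. Blue can force a third move only by adding a third edge to the corresponding star.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ have properties $(i)$ and $(ii)$ of Lemma~\ref{lem:random}. We state Red's strategy, check that she can follow it, and then count moves.

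\medskip
\noindent\textbf{Stage I:} Red claims the edge $ab$ given by $(i)$. Blue replies with an edge $tt'$, where we may assume that $t\notin\{a,b\}$. Red takes a good ring that contains $t$ and avoids $a$ and $b$. By rotating it, and reversing it if necessary, she ensures that $t\in P_0$ and $t'\notin P_{\ell-1}$. Write $P_0=\{t,c_0\}$.

For $i=1,\dots,\ell-1$ in turn, Red looks at the two edges from $c_{i-1}$ to $P_i$. If one of them is free, she claims it and calls it $f_i$. Otherwise she lets $f_i$ be either of them, declares it \emph{blocked}, and continues without spending a move. In both cases $c_i$ is the vertex of $P_i\setminus f_i$. Finally she sets $f_\ell=c_{\ell-1}t$, claims it if it is free, and declares it blocked otherwise.

The edges $ab,f_1,\dots,f_\ell$ form a perfect matching of $G$. Let $M$ consist of those that Red has claimed, and let $r=m-|M|$ be the number of blocked edges. To each blocked $f_i$ we assign a star $S_i\subseteq B$ with two edges, centred at an end of $f_i$. For $i<\ell$ it consists of the two edges from $c_{i-1}$ to $P_i$, and for $i=\ell$ of the two distinct edges $tc_{\ell-1}$ and $tt'$. These stars are edge-disjoint, because for $i<\ell$ the star $S_i$ lies between $P_{i-1}$ and $P_i$ and avoids $t$.

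\medskip
\noindent\textbf{Stage II:} Red repairs the blocked edges one at a time. Let $f_i=xy$ be the next one, where $x$ is the centre of $S_i$. She chooses two edges $uu',vv'\in M$ such that
\begin{equation}\label{eq:free}
yu,\quad xu',\quad xv,\quad yv',\quad u'v'\qquad\text{are all free,}
\end{equation}
and claims $yu$.
\begin{description}
\item[Case 1:] Blue does not reply with $xu'$.\\
Red claims $xu'$, and replaces $uu'$ in $M$ by $yu$ and $xu'$.
\item[Case 2:] Blue replies with $xu'$.\\
We add this new edge to $S_i$, so the stars remain edge-disjoint. Red claims $xv$, and then one of $yv'$ and $u'v'$, as Blue cannot take both. If she gets $yv'$, she replaces $vv'$ in $M$ by $xv$ and $yv'$. If she gets $u'v'$, she replaces $uu'$ and $vv'$ by $yu$, $u'v'$ and $xv$.
\end{description}
In both cases the repair adds $x$ and $y$ to the vertices covered by $M$, and it takes exactly $e(S_i)$ moves.

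\medskip
\noindent\textbf{Stage M:} Red checks Blue's waste at the start of each of her turns, up to and including the turn in which Stage~II would begin. As soon as she finds $w(B)\ge6s$, she abandons Stages I and II and finishes by Lemma~\ref{lem:weak}.

\bigskip
We check that Red can follow this strategy. Stage~I can always be followed. If she enters Stage~M, then her graph is a matching and $w(B)=6s$. Thus $\Delta(B)\le6s+1$, and Lemma~\ref{lem:weak} applies.

If she enters Stage~II, then $w(B)<6s$ at that moment, so \eqref{eq:stars} gives $r<6s$ and $\Delta(B)\le6s$. The stage lasts at most $3r$ rounds. Hence, throughout it, $\Delta(B)\le24s$ and fewer than $4n$ edges are claimed.

Consider the start of the repair of $xy$. Since the ring is good and $f_j\subseteq P_{j-1}\cup P_j$, at least $100s$ of the disjoint edges $f_j$ lie inside $N(x,y)$. At most $3r<18s$ of them are missing from $M$, as $r$ edges were blocked and each repair removes at most two more. At most $48s$ of them contain a neighbour of $x$ or $y$ in $B$. Red owns no edge at $x$ or $y$ yet. So at least $2s$ edges of $M$ have both ends joined to both $x$ and $y$ by free edges. By $(ii)$, two of them are joined by a free edge $u'v'$, and these two satisfy \eqref{eq:free}.

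\medskip
Thus Red completes a perfect matching, say in $m+k$ moves. We claim that $w(B)\ge k$ just before her last move. If she entered Stage~M, then $k\le6s\le w(B)$. Otherwise she made $m-r$ moves in Stage~I and $\sum_ie(S_i)$ moves in Stage~II, where the sum is over the $r$ blocked edges. Blue owned all the stars before her last move, so \eqref{eq:stars} gives
\[
k=\sum_i\bigl(e(S_i)-1\bigr)\le w(B).
\]
Just before Red's last move Blue has $m+k-1$ edges, and therefore
\[
\nu(B)=m+k-1-w(B)\le m-1 .
\]
So Blue has no perfect matching yet, and Red wins.
\end{proof}

\section{Concluding remarks}

The strategy wins within $n/2+O(n^{2/3})$ moves on every sufficiently large graph with properties $(i)$ and $(ii)$. Randomness is used only to establish these properties.

Ferber and Pfister \cite{FP} asked about extending their theorem to all $p$ above the threshold for a perfect matching. Theorem~\ref{thm:main} is a step in this direction, and we have not optimized the exponent $1/25$. Our argument needs every two vertices to have many common neighbours, so the range $p\le n^{-1/2}$ would require a different way of repairing blocked edges.

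\begin{thebibliography}{9}

\bibitem{CFKL}
D.~Clemens, A.~Ferber, M.~Krivelevich and A.~Liebenau.
\newblock Fast strategies in Maker--Breaker games played on random boards.
\newblock {\em Combinatorics, Probability and Computing}, 21:897--915, 2012. arXiv:1203.3444.

\bibitem{FH}
A.~Ferber and D.~Hefetz.
\newblock Winning strong games through fast strategies for weak games.
\newblock {\em Electronic Journal of Combinatorics}, 18(1):P144, 2011.

\bibitem{FP}
A.~Ferber and P.~Pfister.
\newblock Strong games played on random graphs.
\newblock {\em Electronic Journal of Combinatorics}, 24(1):P1.35, 2017. arXiv:1507.04229.

\bibitem{HKSS}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o.
\newblock Fast winning strategies in Maker--Breaker games.
\newblock {\em Journal of Combinatorial Theory, Series B}, 99:39--47, 2009.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski.
\newblock {\em Random Graphs}.
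\newblock Wiley, 2000.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an.
\newblock On a problem of K.~Zarankiewicz.
\newblock {\em Colloquium Mathematicum}, 3:50--57, 1954.

\bibitem{Posa}
L.~P\'osa.
\newblock Hamiltonian circuits in random graphs.
\newblock {\em Discrete Mathematics}, 14:359--364, 1976.

\end{thebibliography}

\end{document}
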